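\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\B{\mathbb{B}}
\newcommand\CK{\mathcal{K}}
\newcommand\CA{\mathcal{A}}
\newcommand\CB{\mathcal{B}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newcommand\upmean[3]{\overline{M}_{#1}(#2,#3)}
\newcommand\lowmean[3]{\underline{M}_{#1}(#2,#3)}

\title[Optimal Bounds Between Upper and Lower Means]{Upper and Lower $p$-Means of Convex Bodies: Optimal Bounds in Every Dimension}
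\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two convex bodies at a prescribed covering distance $R$, we ask by which factor their lower $q$-mean must be dilated to cover their upper $p$-mean. Brandenberg and Grundbacher found the optimal factor except when $p<1$ and $q>-1$, a range that contains the two geometric means. We settle this range in every dimension. Their upper bound is attained from dimension three on, whereas the plane has a smaller constant, which we compute. We also determine the optimal factor for the symmetrizations of a single body in every dimension, and the optimal dimension-free factor for $0$-symmetric bodies. For the geometric means, the factor is $\sqrt R$ in dimension at least three, $(\frac12+o(1))\sqrt R$ in the plane and for symmetrizations, and $(0.7544\ldots)\ln R+O(1)$ for $0$-symmetric bodies.
\end{abstract}

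\maketitle

\section{Introduction and Results}

Firey \cite{Fi1,Fi2} defined $p$-means of convex bodies by averaging support functions when $p\ge1$ and gauge functions when $p\le-1$. For the other values of $p$ these averages need not be convex, and one has to convexify. For support functions and $p=0$, this gives the combination in the log-Brunn--Minkowski problem of \cite{BLYZ} (see \cite{OA} for a recently announced solution). That combination and its dual also enter the search for a geometric mean of convex bodies \cite{MR}.

Building on the inequalities for the four standard means in \cite{BDG}, Brandenberg and Grundbacher \cite{BG} compared both convexifications for all values of $p$. Their bounds are tight with one exception, the case in which neither of the two means is covered by Firey's definitions. The purpose of this paper is to resolve that case.

We first fix the notation, which follows \cite{BG}. The family of compact convex subsets of $\R^n$ with $0$ in their interior is $\CK^n_0$. A body $K\in\CK^n_0$ has \emph{polar} $K^\circ$, \emph{support function} $h_K$, and \emph{gauge function} $\|\cdot\|_K$. For $k,l>0$, let $m_p(k,l)\coloneqq((k^p+l^p)/2)^{1/p}$, extended continuously to $p\in\{0,\pm\infty\}$.

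\begin{definition}[\cite{BG}]
For $K,L\in\CK^n_0$, the \emph{upper} and \emph{lower $p$-means} are
\begin{align*}
\upmean pKL&\coloneqq\{x\in\R^n: a^Tx\le m_p(h_K(a),h_L(a))\text{ for all }a\ne0\},\\
\lowmean pKL&\coloneqq\conv\{m_p(\|v\|_K^{-1},\|v\|_L^{-1})\,v: v\neq0\}.
\end{align*}
The \emph{covering radius} is $R_0(K,L)\coloneqq\inf\{\lambda\ge0:K\subset\lambda L\}$, and the \emph{covering distance} is $R_0^{\max}(K,L)\coloneqq\max\{R_0(K,L),R_0(L,K)\}$.
\end{definition}

Unless stated otherwise, we assume throughout that
\[
p\in(-\infty,1),\qquad q\in(-1,\infty),\qquad R>1,
\]
and we abbreviate
\[
P\coloneqq m_p(R,1),\qquad Q\coloneqq m_{-q}(R,1),\qquad \rho_0\coloneqq\frac{2PQ}{R+1}.
\]
Since $1<P,Q<\frac{R+1}2$, we have $\rho_0<\min\{P,Q\}$. By \cite[Theorem~1.6~(iii)]{BG}, all $K,L\in\CK^n_0$ with $R_0^{\max}(K,L)=R$ satisfy
\begin{equation}\label{eq:BG}
R_0(\upmean pKL,\lowmean qKL)\le\min\{P,Q\}.
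\end{equation}
The inequality is strict for $n=2$ by \cite[Lemma~6.6]{BG}, and the example examined in \cite[Remark~6.7]{BG} reaches the value $\rho_0$. These results leave a wide gap. For $p=q=0$, the example stays below $2$, while the upper bound is $\sqrt R$.

The optimal bounds are expressed through the gradients $(\alpha_s,\beta_s)$ of $m_p$ at $(1,s)$ and $(\gamma_t,\delta_t)$ of $m_{-q}$ at $(1,t)$. Explicitly, for $s,t>0$,
\[
\alpha_s=\tfrac12m_p(1,s)^{1-p},\quad\beta_s=\alpha_{1/s},\qquad
\gamma_t=\tfrac12m_{-q}(1,t)^{1+q},\quad\delta_t=\gamma_{1/t}.
\]
We set
\[
S(s,t)\coloneqq\alpha_s\gamma_t+R\beta_s\delta_t+\beta_sQ+\delta_tP
\]
and
\[
\rho_2\coloneqq\min_{s,t\in[1,R]}\frac{S(s,t)+\sqrt{S(s,t)^2-8\beta_s\delta_tPQ}}2.
\]
The radicand is positive by Lemma~\ref{lem:T} below.

\begin{theorem}\label{thm:main}
The maximum of $R_0(\upmean pKL,\lowmean qKL)$ over all $K,L\in\CK^n_0$ with $R_0^{\max}(K,L)=R$ exists.
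\begin{enumerate}[(i)]
\item If $n\ge3$, it equals $\min\{P,Q\}$.
\item If $n=2$, it equals $\rho_2$, and it is attained with $L=-K$.
\end{enumerate}
\end{theorem}

For $n=1$, the covering radius always equals $m_p(R,1)/m_q(R,1)$ by \cite[Theorem~1.5]{BG}. Hence, together with \cite[Theorem~1.6]{BG}, the optimal upper bound is now known for all $n$, all $p,q\in[-\infty,\infty]$, and all $R$. We shall see that $\rho_2>\rho_0$, so the example from \cite{BG} is never extremal in our range.

In every case settled in \cite{BG}, equality is attained by \emph{symmetrizations}, that is, with $L=-K$. This remains true in the plane, but it can fail in higher dimensions. Our second result gives the optimal bound under this restriction.

\begin{theorem}\label{thm:symmetrizations}
For $n\ge3$, the maximum of $R_0(\upmean pK{-K},\lowmean qK{-K})$ over all $K\in\CK^n_0$ with $R_0^{\max}(K,-K)=R$ exists and equals
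\[
\min\Big\{P,\ Q,\ \min_{s,t\in[1,R]}S(s,t)\Big\}.
\]
\end{theorem}

The log-Brunn--Minkowski problem suggests considering \emph{$0$-symmetric} bodies as well, meaning $K=-K$ and $L=-L$. Here the answer is the length of a shortest path. Consider the graph with vertices $\mathsf0$, $\mathsf1$, and $\mathsf x_s,\mathsf y_t$ for $s,t\in[1/R,R]$, whose edges and their lengths are
\[
\mathsf0\mathsf x_s:\alpha_sQ,\qquad\mathsf x_s\mathsf1:\beta_sQ,\qquad
\mathsf0\mathsf y_t:\delta_tP,\qquad\mathsf y_t\mathsf1:\gamma_tP,\qquad
\mathsf x_s\mathsf y_t:\alpha_s\gamma_t+\beta_s\delta_t.
\]
Let $\dist$ denote the infimal length of a path between two vertices, and let $D\coloneqq\dist(\mathsf0,\mathsf1)$.

\begin{theorem}\label{thm:symmetric}
The supremum of $R_0(\upmean pKL,\lowmean qKL)$ over all $n\in\N$ and all $0$-symmetric $K,L\in\CK^n_0$ with $R_0^{\max}(K,L)\le R$ equals $D$.
\end{theorem}

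Unlike the first two theorems, this one is only a dimension-free statement. We do not determine the optimal constant for $0$-symmetric bodies in a fixed dimension.

For the geometric means, the constants take the following form.

\begin{corollary}\label{cor:geometric}
Let $p=q=0$.
\begin{enumerate}[(i)]
\item The maximum in Theorem~\ref{thm:main}~(i) is $\sqrt R$.
\item We have $\rho_2=1+\eta+2\eta^2$, where $\eta>0$ is determined by
\[
R=\frac{(1+2\eta)(1+\eta+2\eta^2)^3}{(1+\eta)^3}.
\]
In particular, $\frac12\sqrt R<\rho_2<\sqrt R$, and $\rho_2/\sqrt R\to\frac12$ as $R\to\infty$.
\item The maximum in Theorem~\ref{thm:symmetrizations} lies between $\frac12\sqrt R$ and $\frac12\sqrt R+R^{1/4}$.
\item With $\kappa\coloneqq\min_{h>0}\frac{\cosh h}{2h}=0.7544\ldots$, we have $\kappa\ln R\le D\le\kappa\ln R+2$.
\end{enumerate}
\end{corollary}

For instance, if $R=24$, the optimal planar factor is exactly $4$, whereas \cite{BG} places it between $1.92$ and $\sqrt{24}\approx4.90$.

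The paper is organized as follows. Section~\ref{sec:prelim} translates the problem into inequalities between inner products. In Section~\ref{sec:construction}, one construction in $\R^3$ provides the extremal bodies for Theorems~\ref{thm:main} and~\ref{thm:symmetrizations}. The upper bound in the plane is proved in Section~\ref{sec:plane}. Section~\ref{sec:symmetric} deals with $0$-symmetric bodies, and Section~\ref{sec:geometric} with the geometric means.

\section{Preliminaries}\label{sec:prelim}

We use two basic facts from \cite[Lemma~2.3]{BG}: both types of means are increasing in their parameter, and $\lowmean qKL^\circ=\upmean{-q}{K^\circ}{L^\circ}$. Polarity also preserves the covering distance. The problem is therefore invariant under the exchange
\[
(p,P,\alpha_s,\beta_s,K,L)\longleftrightarrow(-q,Q,\gamma_t,\delta_t,K^\circ,L^\circ),
\]
which we refer to as \emph{duality}.

Since $m_p$ is homogeneous and $m_p(1,\cdot)$ is strictly concave, all $k,l,s>0$ satisfy
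\begin{equation}\label{eq:tangent}
m_p(k,l)\le\alpha_sk+\beta_sl,\qquad\text{with equality if and only if }l=sk.
\end{equation}
For $s\in[1,R]$, it follows that
\begin{equation}\label{eq:basic}
0<\beta_s\le\tfrac12\le\alpha_s,\qquad1\le\alpha_s+\beta_s\le P\le\alpha_s+R\beta_s,\qquad P<R\alpha_s+\beta_s.
\end{equation}
Here, we used $\alpha_s+\beta_s\le\alpha_s+s\beta_s=m_p(1,s)\le P$. The dual statements hold for $\gamma_t$, $\delta_t$, and $Q$.

We call $(a,x)$ a \emph{test pair} for $K,L$ if $a\in\upmean{-q}{K^\circ}{L^\circ}$ and $x\in\upmean pKL$. Then
\begin{equation}\label{eq:test}
R_0(\upmean pKL,\lowmean qKL)=\max\{a^Tx:(a,x)\text{ is a test pair}\}.
\end{equation}

Part (i) of our first lemma is the elementary counterpart for $p<1$ of the representation of Firey's $p$-sum as a union of Minkowski combinations in \cite{LYZ}. Part (ii) recovers \eqref{eq:BG}.

\begin{lemma}\label{lem:decomposition}
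Let $K,L\in\CK^n_0$ with $R_0^{\max}(K,L)\le R$.
\begin{enumerate}[(i)]
\item We have
\begin{align*}
\upmean pKL&=\bigcap_{s\in[1/R,R]}(\alpha_sK+\beta_sL),\\
\upmean{-q}{K^\circ}{L^\circ}&=\bigcap_{t\in[1/R,R]}(\gamma_tK^\circ+\delta_tL^\circ).
\end{align*}
\item If $(a,x)$ is a test pair, $b\in K^\circ\cup L^\circ$, and $v\in K\cup L$, then $b^Tx\le P$, $a^Tv\le Q$, and $a^Tx\le\min\{P,Q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h_L/h_K$ takes values in $[1/R,R]$, \eqref{eq:tangent} shows that $m_p(h_K,h_L)$ is the pointwise minimum of the support functions $\alpha_sh_K+\beta_sh_L$ over $s\in[1/R,R]$. This and duality give (i).

For $b\in K^\circ\cup L^\circ$, one of $h_K(b)$ and $h_L(b)$ is at most $1$ and the other is at most $R$. Thus, $b^Tx\le P$. By (i), we have $a\in\frac12(K^\circ+L^\circ)$, so also $a^Tx\le P$. The remaining claims follow by duality.
\end{proof}

The next lemma produces bodies from prescribed points and outer normals. For $B,V\subset\R^n$, we write $B^TV\coloneqq\{b^Tv:b\in B,\ v\in V\}$.

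\begin{lemma}\label{lem:realization}
Let $V,W,B,C\subset\R^n$ be non-empty and bounded, and suppose that
\[
I_1\coloneqq B^TV\cup C^TW\subset(-\infty,1],\qquad I_2\coloneqq B^TW\cup C^TV\subset(-\infty,R].
\]
Then there are $K,L\in\CK^n_0$ with $R_0^{\max}(K,L)\le R$ and $V\subset K$, $W\subset L$, $B\subset K^\circ$, $C\subset L^\circ$. Moreover:
\begin{enumerate}[(i)]
\item If $I_1\subset[-R,1]$ and $I_2\subset[-1,R]$, one can choose $L=-K$.
\item If $I_1\subset[-1,1]$ and $I_2\subset[-R,R]$, one can choose $K$ and $L$ to be $0$-symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
With the Euclidean unit ball $\B_2$ and a sufficiently small $\varepsilon>0$, take
\[
K\coloneqq\cl\conv\big(V\cup\tfrac1RW\cup\varepsilon\B_2\big),\qquad L\coloneqq\cl\conv\big(\tfrac1RV\cup W\cup\varepsilon\B_2\big).
\]
All required inclusions are immediate. For (i), apply this construction to the sets $V\cup(-W)$, $W\cup(-V)$, $B\cup(-C)$, and $C\cup(-B)$. For (ii), replace each of the four sets by the union with its negative. In both cases, the additional assumptions ensure that the new sets satisfy the hypothesis of the lemma.
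\end{proof}

We close this section with the facts needed about $\rho_2$. For $\rho>0$ and $s,t\in[1,R]$, let
\[
E(\rho)\coloneqq\frac{2PQ}\rho-R,\qquad T_{s,t}(\rho)\coloneqq\rho-\beta_sQ-\delta_tP+\beta_s\delta_tE(\rho).
\]
Then $E(\rho_0)=1$, the function $E$ is decreasing, and
\begin{equation}\label{eq:quadratic}
\rho\,\big(T_{s,t}(\rho)-\alpha_s\gamma_t\big)=\rho^2-S(s,t)\rho+2\beta_s\delta_tPQ.
\end{equation}

\begin{lemma}\label{lem:T}
Let $s,t\in[1,R]$.
\begin{enumerate}[(i)]
\item If $\rho_0\le\rho\le\min\{P,Q\}$ and $T_{s,t}(\rho)>\alpha_s\gamma_t$, then $\rho>2\beta_sQ$ and $\rho>2\delta_tP$.
\item The polynomial in \eqref{eq:quadratic} has two real roots, and $\rho_0$ lies strictly between them. Furthermore, $\rho_0<S(s,t)$.
\item We have $\rho_0<\rho_2\le\min\{P,Q\}$. A number $\rho\ge\rho_0$ satisfies $T_{s,t}(\rho)\le\alpha_s\gamma_t$ for all $s,t\in[1,R]$ if and only if $\rho\le\rho_2$.
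\end{enumerate}
\end{lemma}

\begin{proof}
We omit the indices $s$ and $t$. Let $\rho_0\le\rho\le\min\{P,Q\}$, and write $E\coloneqq E(\rho)\le1$ and $X\coloneqq\rho/(2Q)\le\frac12$. From $X(R+E)=P$, we obtain
\[
T(\rho)=X(Q-R\delta)+(X-\beta)(Q-E\delta).
\]
Here, $Q-R\delta\le\gamma$ and $Q-E\delta>0$ by \eqref{eq:basic}. Consequently, $X\le\beta$ implies $T(\rho)\le X\gamma\le\alpha\gamma$. This and duality prove (i).

For $\rho=\rho_0$, we have $E=1$ and $X=P/(R+1)<\frac12$. If $X\le\beta$, then $T(\rho_0)\le X\gamma<\alpha\gamma$. If $X>\beta$, then $Q-\delta<R\gamma$ yields
\[
T(\rho_0)<X\gamma+(X-\beta)R\gamma=(P-R\beta)\gamma\le\alpha\gamma.
\]
Thus, the polynomial in \eqref{eq:quadratic} is negative at $\rho_0$, which gives (ii).

By definition, $\rho_2$ is the minimum of the larger roots. So (ii) implies all of (iii) apart from the upper bound. For $(s,t)=(1,R)$, we have $\alpha=\beta=\frac12$ and $\gamma+R\delta=Q$, and the polynomial is $(\rho-Q)(\rho-\delta P)$. Since $\rho_0<Q$ lies between the roots, $Q$ is the larger one. Hence, $\rho_2\le Q$, and $\rho_2\le P$ by duality.
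\end{proof}

\section{Extremal Bodies}\label{sec:construction}

In this section, we prove Theorem~\ref{thm:main}~(i), Theorem~\ref{thm:symmetrizations}, and the tightness in Theorem~\ref{thm:main}~(ii). It helps to replace some of the tangents of $m_p$ by chords, which the following notion allows.

We call $\CA\subset\R^2$ \emph{$p$-admissible} if every $(\alpha,\beta)\in\CA$ satisfies
\[
0<\beta\le\tfrac12,\qquad\alpha+\beta\ge1,\qquad\alpha+R\beta\ge P,
\]
and if for each $s\in[1,R]$ there is some $(\alpha,\beta)\in\CA$ with $\alpha+s\beta\le m_p(1,s)$. Note that $\alpha\ge\frac12\ge\beta$ for all these pairs. The set of all $(\alpha_s,\beta_s)$ with $s\in[1,R]$ is $p$-admissible by \eqref{eq:tangent} and \eqref{eq:basic}. By concavity of $m_p(1,\cdot)$, so is the singleton
\begin{equation}\label{eq:chord}
\{(1-\lambda_P,\lambda_P)\},\qquad\text{where }\lambda_P\coloneqq\frac{P-1}{R-1}\in\big(0,\tfrac12\big).
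\end{equation}
We define $(-q)$-admissibility and $\lambda_Q$ in the same way, with $Q$ in place of $P$.

\begin{proposition}\label{prop:construction}
Let $\CA$ be $p$-admissible, let $\CB$ be $(-q)$-admissible, and let $PQ/R\le\rho\le\min\{P,Q\}$ and $E\le1$. Suppose that all $(\alpha,\beta)\in\CA$ and $(\gamma,\delta)\in\CB$ satisfy
\begin{gather}
R\alpha+E\beta\ge P,\qquad R\gamma+E\delta\ge Q,\label{eq:c1}\\
\rho-\beta Q-\delta P+\beta\delta E\le\alpha\gamma.\label{eq:c2}
\end{gather}
Let $n\ge3$, or let $n=2$ and $E=E(\rho)$. Then there are $K,L\in\CK^n_0$ with
\[
R_0^{\max}(K,L)=R\qquad\text{and}\qquad R_0(\upmean pKL,\lowmean qKL)\ge\rho.
\]
One can choose $L=-K$ in each of the following cases:
\[
\textup{(a)}\ E=E(\rho),\qquad\textup{(b)}\ E=-R,\qquad\textup{(c)}\ E\ge-R\text{ and }\rho=P=Q.
\]
\end{proposition}

\begin{proof}
Consider the vectors
\begin{align*}
x&\coloneqq(\rho,0,0),&v&\coloneqq(Q,1,1),&w&\coloneqq(Q,-1,1),\\
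a&\coloneqq(1,0,0),&b&\coloneqq\Big(\tfrac P\rho,\tfrac{E-R}2,\tfrac{E-E(\rho)}2\Big),&c&\coloneqq\Big(\tfrac P\rho,\tfrac{R-E}2,\tfrac{E-E(\rho)}2\Big).
\end{align*}
If $n>3$, we append zeros. If $n=2$, we delete the third coordinate, which vanishes for $a$, $b$, and $c$. In all cases,
\begin{gather*}
a^Tx=\rho,\qquad a^Tv=a^Tw=Q,\qquad b^Tx=c^Tx=P,\\
b^Tv=c^Tw=E,\qquad b^Tw=c^Tv=R.
\end{gather*}
For $(\alpha,\beta)\in\CA$ and $(\gamma,\delta)\in\CB$, define
\[
v'\coloneqq\frac{x-\beta w}\alpha,\qquad w'\coloneqq\frac{x-\beta v}\alpha,\qquad b'\coloneqq\frac{a-\delta c}\gamma,\qquad c'\coloneqq\frac{a-\delta b}\gamma.
\]
Let $V$ consist of $v$ and all the points $v'$, and define $W$, $B$, and $C$ likewise. These sets are bounded. Changing the sign of the second coordinate exchanges $V$ with $W$ and $B$ with $C$. In Lemma~\ref{lem:realization}, we therefore have $I_1=B^TV$ and $I_2=C^TV$.

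With $G(e)\coloneqq\rho-\beta Q-\delta P+\beta\delta e$, the elements of these two sets are
\begin{align*}
I_1:&\qquad E,\qquad\frac{P-R\beta}\alpha,\qquad\frac{Q-R\delta}\gamma,\qquad\frac{G(E)}{\alpha\gamma},\\
I_2:&\qquad R,\qquad\frac{P-E\beta}\alpha,\qquad\frac{Q-E\delta}\gamma,\qquad\frac{G(R)}{\alpha\gamma}.
\end{align*}
The entries of the first row are at most $1$ by admissibility and \eqref{eq:c2}. The first three entries of the second row are at most $R$ by \eqref{eq:c1}. So is the last one, since $\alpha\gamma\ge\beta\delta$ and $\alpha\gamma\ge(1-\beta)(1-\delta)$ give
\[
R(\alpha\gamma-\beta\delta)+\beta Q+\delta P\ge\rho(\alpha\gamma-\beta\delta+\beta+\delta)\ge\rho.
\]
Thus, Lemma~\ref{lem:realization} provides bodies $K$ and $L$. Their covering distance is exactly $R$ because $b\in K^\circ$, $w\in L$, and $b^Tw=R$.

By construction, $x$ lies in both $\alpha K+\beta L$ and $\beta K+\alpha L$ for all $(\alpha,\beta)\in\CA$. Let $u\ne0$, and let $k\le l$ be the numbers $h_K(u)$ and $h_L(u)$ in increasing order. Admissibility for $s=l/k$ yields a pair with $u^Tx\le\alpha k+\beta l\le m_p(k,l)$. Hence, $x\in\upmean pKL$. By duality, $(a,x)$ is a test pair, and the first claim follows from \eqref{eq:test}.

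It remains to check the assumptions of Lemma~\ref{lem:realization}~(i) in cases (a)--(c). In each of them, $E\ge-R$. The first three entries of the first row are then at least $-R$, and those of the second row are positive. So we only need
\begin{equation}\label{eq:lower}
G(E)\ge-R\alpha\gamma\qquad\text{and}\qquad G(R)\ge-\alpha\gamma.
\end{equation}
If $\rho\ge\beta Q$, then $G(e)\ge\delta(\beta e-P)$. This gives $G(E)\ge-R\alpha\delta$ and $G(R)\ge-\alpha\delta$, and thus \eqref{eq:lower}. The case $\rho\ge\delta P$ is dual. In particular, (c) is settled.

Now let $\rho<\beta Q$ and $\rho<\delta P$. Then
\[
G(e)=\frac{(\rho-\beta Q)(\rho-\delta P)}\rho+\beta\delta\Big(e-\frac{PQ}\rho\Big)\ge\beta\delta\Big(e-\frac{PQ}\rho\Big).
\]
Therefore, $G(R)\ge0$. In case (a), we also get $G(E)\ge\beta\delta(PQ/\rho-R)\ge-R\alpha\gamma$. In case (b), \eqref{eq:c1} reads $P\le R(\alpha-\beta)$ and $Q\le R(\gamma-\delta)$, so
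\[
G(E)+R\alpha\gamma\ge\rho+R(\alpha-\beta)(\gamma-\delta)>0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:automatic}
Condition \eqref{eq:c2} holds automatically if $\alpha+\beta=1$ and $R\alpha+E\beta=P$. Indeed, in this case
\[
\alpha\gamma+\beta Q+\delta(P-\beta E)=\alpha(\gamma+R\delta)+\beta Q\ge Q\ge\rho.
\]
By duality, it also holds if $\gamma+\delta=1$ and $R\gamma+E\delta=Q$.
\end{remark}

We now apply the proposition with different choices of parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Only the tightness of \eqref{eq:BG} is needed. Decreasing $p$ or increasing $q$ cannot increase the covering radius in question. We may thus assume $p=-q$ without changing $\min\{P,Q\}$. Let $\CA=\CB$ be the singleton \eqref{eq:chord}, and choose
\[
\rho\coloneqq P=Q,\qquad E\coloneqq\frac{P-R(1-\lambda_P)}{\lambda_P}.
\]
We have $E\le1$ since $P=1-\lambda_P+R\lambda_P\le R(1-\lambda_P)+\lambda_P$. Equality holds in \eqref{eq:c1}, so \eqref{eq:c2} follows from Remark~\ref{rem:automatic}. Proposition~\ref{prop:construction} completes the proof.
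\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetrizations}]
We start with the upper bound. Let $L=-K$, let $(a,x)$ be a test pair, and let $s,t\in[1,R]$. By Lemma~\ref{lem:decomposition}, we can write $x=\alpha_sv+\beta_sw$ and $a=\gamma_tb+\delta_tc$ with $v\in K$, $w\in L$, $b\in K^\circ$, and $c\in L^\circ$. Since $-w\in K\subset RL$, we have $-c^Tw\le R$. Hence,
\[
a^Tx=\alpha_s\gamma_t\,b^Tv+\beta_s\,a^Tw+\delta_t\,c^Tx-\beta_s\delta_t\,c^Tw\le S(s,t).
\]
Together with \eqref{eq:BG}, this proves the upper bound.

For the tightness, we compare $P$ and $Q$ with
\[
P^*\coloneqq\frac{R(R+1)}{3R-1}\in\Big(1,\frac{R+1}2\Big).
\]
Let $\beta^*\coloneqq\frac{R-P}{2R}$ and $\delta^*\coloneqq\frac{R-Q}{2R}$, both of which lie in $(0,\frac12)$. A direct computation shows that $\beta^*-\lambda_P$ has the same sign as $P^*-P$, and likewise for $\delta^*-\lambda_Q$ and $P^*-Q$.

\emph{Case 1: $\min\{P,Q\}\ge P^*$.} We repeat the previous proof. Since $\lambda_P\ge\beta^*$, we have $P\ge R(1-2\lambda_P)$, which means $E\ge-R$. By case (c) of Proposition~\ref{prop:construction}, the value $\min\{P,Q\}$ is attained with $L=-K$.

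\emph{Case 2: $\max\{P,Q\}\le P^*$.} Let $E\coloneqq-R$, and let $\rho$ be the minimum stated in the theorem. Then $\rho\ge\rho_0\ge PQ/R$ by Lemma~\ref{lem:T}~(ii). Set
\[
\CA\coloneqq\{(1-\beta^*,\beta^*)\}\cup\{(\alpha_s,\beta_s):s\in[1,R],\ \beta_s\le\beta^*\},
\]
and define $\CB$ dually. The set $\CA$ is $p$-admissible. Indeed, $\beta^*\ge\lambda_P$ gives $1-\beta^*+R\beta^*\ge P$, and if $\beta_s>\beta^*$, then
\[
1-\beta^*+s\beta^*\le1-\beta_s+s\beta_s\le m_p(1,s).
\]
Every $(\alpha,\beta)\in\CA$ satisfies $R(\alpha-\beta)\ge R(1-2\beta^*)=P$, with equality for $(1-\beta^*,\beta^*)$. The dual statements hold for $\CB$, so \eqref{eq:c1} is satisfied. Condition \eqref{eq:c2} follows from Remark~\ref{rem:automatic} if one of the two starred pairs is involved. Otherwise, it reads $\rho\le S(s,t)$. Thus, case (b) of Proposition~\ref{prop:construction} applies.

\emph{Case 3: $P^*$ lies strictly between $P$ and $Q$.} By duality, we may assume $P<P^*<Q$. It suffices to attain the value $P$ after increasing $q$ until $Q=P^*$. Then $\delta^*=\lambda_Q$, so $\CB\coloneqq\{(1-\delta^*,\delta^*)\}$ is $(-q)$-admissible by itself. Take $\CA$ and $E$ as in Case 2, and let $\rho\coloneqq P$. Condition \eqref{eq:c1} holds as before, and \eqref{eq:c2} follows from Remark~\ref{rem:automatic}. Again, case (b) applies.
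\end{proof}

\begin{proof}[Proof of the tightness in Theorem~\ref{thm:main}~(ii)]
Let $\CA$ and $\CB$ consist of all $(\alpha_s,\beta_s)$ and all $(\gamma_t,\delta_t)$ with $s,t\in[1,R]$. Choose $\rho\coloneqq\rho_2$ and $E\coloneqq E(\rho_2)$. Lemma~\ref{lem:T}~(iii) gives $PQ/R\le\rho\le\min\{P,Q\}$, $E\le1$, and \eqref{eq:c2}. From $\rho\le Q$, we get $E\ge2P-R$, and hence
\[
R\alpha_s+E\beta_s\ge R(1-\beta_s)+(2P-R)\beta_s=P+(1-2\beta_s)(R-P)\ge P.
\]
With duality, this verifies \eqref{eq:c1}. By case (a) of Proposition~\ref{prop:construction}, there is a planar pair with $L=-K$ for which the covering radius is at least $\rho_2$.
\end{proof}

\section{The Upper Bound in the Plane}\label{sec:plane}

The construction above uses a mirror symmetry and attains equality in Lemma~\ref{lem:decomposition}~(ii) for all of $v$, $w$, $b$, and $c$. We must show that giving up these features brings no advantage. The dimension enters because the inner products in question form a matrix of rank one once the components along $a$ and $x$ are removed.

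\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}~(ii)]
Let $K,L\in\CK^2_0$ with $R_0^{\max}(K,L)=R$, and suppose that some test pair satisfies $\rho\coloneqq a^Tx>\rho_2$. By Lemmas~\ref{lem:decomposition} and~\ref{lem:T}, we have $\rho_0<\rho\le\min\{P,Q\}$, and there are $s,t\in[1,R]$ with
\begin{equation}\label{eq:violated}
T_{s,t}(\rho)>\alpha_s\gamma_t.
\end{equation}
We fix $s$ and $t$ and omit them from the notation. Set
\[
\sigma\coloneqq\frac\rho{\delta P}-1,\qquad\tau\coloneqq\frac\rho{\beta Q}-1,\qquad\mu\coloneqq\frac{PQ}\rho,\qquad d\coloneqq\frac R\mu-1.
\]
Lemma~\ref{lem:T}~(i) and $\rho>\rho_0$ show
\begin{equation}\label{eq:parameters}
\sigma>1,\qquad\tau>1,\qquad\mu\le\frac{R+1}2,\qquad d\ge\frac{R-1}{R+1}.
\end{equation}
Since $T(\rho)=\beta\delta\mu(\sigma\tau-d)$, we can rewrite \eqref{eq:violated} as
\begin{equation}\label{eq:violated2}
\frac{\alpha\gamma}{\beta\delta}<\mu(\sigma\tau-d).
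\end{equation}

Applying Lemma~\ref{lem:decomposition}~(i) for $s$, $1/s$, $t$, and $1/t$, we obtain decompositions
\[
x=\alpha v'+\beta w=\beta v+\alpha w',\qquad a=\gamma b'+\delta c=\delta b+\gamma c'
\]
with $v,v'\in K$, $w,w'\in L$, $b,b'\in K^\circ$, and $c,c'\in L^\circ$. After an invertible linear transformation of $K$ and $L$, and the corresponding transformation of their polars, we may assume $x=(\rho,0)$ and $a=(1,0)$. By Lemma~\ref{lem:decomposition}~(ii), the first coordinates have the form
\[
v_1=Q(1-\hat v),\qquad w_1=Q(1-\hat w),\qquad b_1=\frac P\rho(1-\hat b),\qquad c_1=\frac P\rho(1-\hat c)
\]
with $\hat v,\hat w,\hat b,\hat c\ge0$. Now,
\[
\alpha\gamma\ge\alpha\gamma\,(b')^Tv'=(a-\delta c)^T(x-\beta w)=\beta\delta\big(\mu(\sigma+\hat c)(\tau+\hat w)+c_2w_2\big),
\]
and the same holds with $(b,v)$ in place of $(c,w)$. With \eqref{eq:violated2}, it follows that
\begin{equation}\label{eq:negative}
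-\frac{c_2w_2}\mu>d+\tau\hat c+\sigma\hat w+\hat c\hat w,\qquad-\frac{b_2v_2}\mu>d+\tau\hat b+\sigma\hat v+\hat b\hat v.
\end{equation}
On the other hand, $b^Tw\le R$ and $c^Tv\le R$ mean
\begin{equation}\label{eq:positive}
\frac{b_2w_2}\mu\le d+\hat b+\hat w-\hat b\hat w,\qquad\frac{c_2v_2}\mu\le d+\hat c+\hat v-\hat c\hat v.
\end{equation}
By \eqref{eq:negative}, neither $v_2$ nor $w_2$ vanishes. We distinguish two cases.

\emph{Case 1: $v_2w_2>0$.} Let $\theta\coloneqq v_2/(v_2+w_2)\in(0,1)$. The point $\theta\alpha v'+(1-\theta)\beta v$ has second coordinate $0$, so it equals $\lambda x$ for some $\lambda\in\R$. Hence,
\[
\lambda x\in(\theta\alpha+(1-\theta)\beta)K,\qquad(1-\lambda)x\in(\theta\beta+(1-\theta)\alpha)L.
\]
The two positive factors on the right add up to $\alpha+\beta$, while those on the left add up to $1$. Thus, $x$ lies in $(\alpha+\beta)K$ or in $(\alpha+\beta)L$. Using $a=\gamma b'+\delta c$ in the first case and $a=\gamma c'+\delta b$ in the second, we get $\rho\le\gamma(\alpha+\beta)+\delta P$. With $E(\rho)\le1$ and \eqref{eq:basic}, this yields
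\[
T(\rho)\le\alpha\gamma+\beta(\gamma+\delta-Q)\le\alpha\gamma,
\]
contrary to \eqref{eq:violated}.

\emph{Case 2: $v_2w_2<0$.} By \eqref{eq:negative}, both $b_2w_2$ and $c_2v_2$ are positive. We may therefore multiply the two inequalities in \eqref{eq:negative}, as well as the two in \eqref{eq:positive}. Both products have the left-hand side $b_2c_2v_2w_2/\mu^2$, so
\begin{equation}\label{eq:product}
(d+\tau\hat c+\sigma\hat w+\hat c\hat w)(d+\tau\hat b+\sigma\hat v+\hat b\hat v)<\Pi_-,
\end{equation}
where $\Pi_-\coloneqq(d+\hat b+\hat w-\hat b\hat w)(d+\hat c+\hat v-\hat c\hat v)$. Further, write
\[
\Pi_+\coloneqq(d+\hat c+\hat w+\hat c\hat w)(d+\hat b+\hat v+\hat b\hat v),\qquad I\coloneqq|\hat b-\hat c|,\qquad J\coloneqq|\hat v-\hat w|.
\]
Both factors of $\Pi_+$ are at least $d$. Hence, the left-hand side of \eqref{eq:product} is at least $\Pi_++d\big((\tau-1)I+(\sigma-1)J\big)$. Expanding the products gives
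\begin{align*}
\Pi_+-\Pi_-&=d(\hat b+\hat c)(\hat v+\hat w)+(\hat c-\hat b)(\hat v-\hat w)+2\hat b\hat c(\hat v+\hat w)+2\hat v\hat w(\hat b+\hat c)\\
&\ge(d-1)IJ.
\end{align*}
Therefore, \eqref{eq:product} and \eqref{eq:parameters} imply
\[
(\tau-1)I+(\sigma-1)J<\frac{1-d}d\,IJ\le\frac2{R-1}\,IJ.
\]
In particular, $I$ and $J$ are positive, $\tau-1<\frac{2J}{R-1}$, and $\sigma-1<\frac{2I}{R-1}$. It follows that
\begin{equation}\label{eq:large}
\frac{R-1}2(\sigma\tau-1)\le\frac{R-1}2\big(\sigma(\tau-1)+\tau(\sigma-1)\big)<\sigma J+\tau I.
\end{equation}

We finish by proving the opposite inequality. From
\[
\rho=\beta\,a^Tv+\alpha\,a^Tw'\le\beta Q(1-\hat v)+\alpha Q,
\]
we obtain $\tau+\hat v\le\alpha/\beta$. The same holds for $\hat w$, so $\tau+J\le\alpha/\beta$. Dually, $\sigma+I\le\gamma/\delta$. With \eqref{eq:violated2} and \eqref{eq:parameters}, we conclude
\[
\sigma\tau+\sigma J+\tau I\le\frac{\alpha\gamma}{\beta\delta}<\mu(\sigma\tau+1)-R\le\sigma\tau+\frac{R-1}2(\sigma\tau-1).
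\]
This contradicts \eqref{eq:large}.
\end{proof}

\section{Symmetric Bodies}\label{sec:symmetric}

For $0$-symmetric bodies, all inner products are bounded from both sides. This allows us to chain estimates along arbitrarily many decompositions of a test pair. We call a real function $\pi$ on the vertices of the graph from the introduction a \emph{potential} if, along every edge, it changes by at most the length of that edge.

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Let $K$ and $L$ be $0$-symmetric with $R_0^{\max}(K,L)\le R$, and let $(a,x)$ be a test pair with $\rho\coloneqq a^Tx$. For all $s,t\in[1/R,R]$, choose decompositions $x=\alpha_sv^s+\beta_sw^s$ and $a=\gamma_tb^t+\delta_tc^t$ according to Lemma~\ref{lem:decomposition}~(i). Define $\pi(\mathsf0)\coloneqq0$, $\pi(\mathsf1)\coloneqq\rho$, and
\[
\pi(\mathsf x_s)\coloneqq\alpha_sa^Tv^s=\rho-\beta_sa^Tw^s,\qquad\pi(\mathsf y_t)\coloneqq\delta_t(c^t)^Tx=\rho-\gamma_t(b^t)^Tx.
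\]
Then
\[
\pi(\mathsf x_s)-\pi(\mathsf y_t)=\alpha_s\gamma_t(b^t)^Tv^s-\beta_s\delta_t(c^t)^Tw^s.
\]
By the symmetry of the bodies and Lemma~\ref{lem:decomposition}~(ii), $\pi$ is a potential. Hence, $\rho\le D$.

For the converse, consider the potential
\[
\pi(\mathsf u)\coloneqq\tfrac12\big(D+\dist(\mathsf0,\mathsf u)-\dist(\mathsf1,\mathsf u)\big),
\]
which satisfies $\pi(\mathsf0)=0$ and $\pi(\mathsf1)=D$. The involution $\mathsf0\leftrightarrow\mathsf1$, $\mathsf x_s\leftrightarrow\mathsf x_{1/s}$, $\mathsf y_t\leftrightarrow\mathsf y_{1/t}$ preserves all edge lengths, so it transforms $\pi$ into $D-\pi$. Put
\[
f(s)\coloneqq\pi(\mathsf x_s),\qquad g(t)\coloneqq\pi(\mathsf y_{1/t})=D-\pi(\mathsf y_t).
\]
Omitting $s$ and $t$, we obtain from the potential property and \eqref{eq:tangent} that
\begin{align*}
|f|&\le\alpha Q\le\alpha(\gamma+R\delta),&|D-f|&\le\beta Q\le\beta(R\gamma+\delta),\\
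|g|&\le\gamma P\le\gamma(\alpha+R\beta),&|D-g|&\le\delta P\le\delta(R\alpha+\beta),\\
|f+g-D|&\le\alpha\gamma+\beta\delta,&|f-g|&\le\alpha\delta+\beta\gamma\le R\alpha\delta+R\beta\gamma.
\end{align*}
These six inequalities state that the four closed intervals with centers $0$, $f$, $g$, $f+g-D$ and respective radii $\alpha\gamma$, $R\alpha\delta$, $R\beta\gamma$, $\beta\delta$ intersect pairwise. They thus have a common point $F=F(s,t)$, that is,
\begin{equation}\label{eq:F}
|F|\le\alpha\gamma,\quad|f-F|\le R\alpha\delta,\quad|g-F|\le R\beta\gamma,\quad|D-f-g+F|\le\beta\delta.
\end{equation}

Let $\varepsilon>0$. By \eqref{eq:tangent} and compactness, there are $s_1,\dots,s_N\in[1/R,R]$ such that, whenever $l/k\in[1/R,R]$,
\[
\min_i(\alpha_{s_i}k+\beta_{s_i}l)\le(1+\varepsilon)m_p(k,l),\qquad\min_i(\gamma_{s_i}k+\delta_{s_i}l)\le(1+\varepsilon)m_{-q}(k,l).
\]
Let $u^0,\dots,u^N$ be the standard basis of $\R^{N+1}$. Set $x\coloneqq u^0$ and $a\coloneqq(D,f(s_1),\dots,f(s_N))$, and define $v^i,w^i,b^j,c^j$ for $1\le i,j\le N$ by
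\begin{align*}
\alpha_{s_i}v^i&=u^i,&\beta_{s_i}w^i&=x-u^i,\\
\gamma_{s_j}b^j&=\big(g(s_j),F(s_1,s_j),\dots,F(s_N,s_j)\big),&\delta_{s_j}c^j&=a-\gamma_{s_j}b^j.
\end{align*}
The inequalities in \eqref{eq:F} become
\[
|(b^j)^Tv^i|\le1,\qquad|(c^j)^Tv^i|\le R,\qquad|(b^j)^Tw^i|\le R,\qquad|(c^j)^Tw^i|\le1.
\]
Lemma~\ref{lem:realization}~(ii) now provides $0$-symmetric bodies $K,L$ with $R_0^{\max}(K,L)\le R$ such that $x\in\alpha_{s_i}K+\beta_{s_i}L$ and $a\in\gamma_{s_i}K^\circ+\delta_{s_i}L^\circ$ for all $i$. Hence, $(\frac a{1+\varepsilon},\frac x{1+\varepsilon})$ is a test pair, and its inner product is $D/(1+\varepsilon)^2$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Geometric Means}\label{sec:geometric}

We finally evaluate the constants for $p=q=0$. In this case,
\[
P=Q=\sqrt R,\qquad\alpha_s=\gamma_s=\frac{\sqrt s}2,\qquad\beta_s=\delta_s=\frac1{2\sqrt s}.
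\]

\begin{proof}[Proof of Corollary~\ref{cor:geometric}]
Part (i) is clear. For (ii), the stated expression in $\eta$ is continuous, equals $1$ at $\eta=0$, and tends to $\infty$. So it takes the value $R$ at some $\eta>0$. We show that $\rho\coloneqq1+\eta+2\eta^2$ equals $\rho_2$, which also proves that $\eta$ is unique. Note that
\[
\frac R{\rho^2}=\frac{1+3\eta+4\eta^2+4\eta^3}{(1+\eta)^3}
\]
lies in $(1,4)$ and tends to $4$ as $\eta\to\infty$. This gives the last two claims in (ii).

Among all $s,t$ with a given product, $T_{s,t}(\rho)-\alpha_s\gamma_t$ is largest for $s=t$. Writing $s=t=R/z^2$ with $z\in[1,\sqrt R]$, we have
\[
T_{s,s}(\rho)-\alpha_s\gamma_s=\frac{H(z)-R}{4z^2},\qquad\text{where }H(z)\coloneqq4\rho z^2-4z^3+\Big(\frac2\rho-1\Big)z^4.
\]
With $y\coloneqq\rho/z>\frac12$, the derivative is
\[
H'(z)=\frac{4z^3}\rho(y-1-\eta)(2y-1+2\eta).
\]
Thus, $H$ is maximal on $[1,\sqrt R]$ at $z^*\coloneqq\rho/(1+\eta)$. Using $\rho-2=(2\eta-1)(1+\eta)$, we find
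\[
H(z^*)=\frac{\rho^3(1+2\eta)}{(1+\eta)^3}=R.
\]
So $\rho$ lies weakly between the roots of \eqref{eq:quadratic} for all $s,t\in[1,R]$, and it is a root for $s=t=R/(z^*)^2$. There it is the larger root, since the product of the roots is $(z^*)^2/2<\rho^2$. Hence, $\rho=\rho_2$.

For (iii), observe that $S(s,t)\ge\alpha_s\gamma_t+R\beta_s\delta_t\ge\frac12\sqrt R$ and $S(\sqrt R,\sqrt R)=\frac12\sqrt R+R^{1/4}$.

For (iv), let $\ell\coloneqq\ln R$. Assign to $\mathsf x_s$ the position $\frac12\ln(Rs)$ and to $\mathsf y_t$ the position $\frac12\ln(R/t)$. Both kinds of positions range over $[0,\ell]$. A path from $\mathsf0$ to $\mathsf1$ whose inner vertices alternate between the two kinds and have positions $y_0,\dots,y_k$ has length
\[
\frac12\Big(e^{y_0}+\sum_{i=1}^k\cosh(y_i-y_{i-1})+e^{\ell-y_k}\Big).
\]
This is at least $\kappa\ell$, because $\cosh h\ge2\kappa|h|$ and $e^y\ge2\kappa y$ for $y\ge0$. Conversely, let $h^*=1.1996\ldots$ be the minimizer defining $\kappa$, and take $k\coloneqq\lceil\ell/h^*\rceil$ equal steps from $y_0=0$ to $y_k=\ell$. The resulting length is at most
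\[
1+\frac k2\cosh h^*\le\kappa\ell+1+\frac12\cosh h^*<\kappa\ell+2.\qedhere
\]
\end{proof}

\begin{remark}
For $0$-symmetric bodies, $\upmean0KL$ and $\lowmean0KL$ are, up to absolute constants, the unit balls of the real interpolation spaces with parameters $(\frac12,\infty)$ and $(\frac12,1)$; see \cite[Chapter~3]{BL}. From that point of view, the order $\ln R$ is to be expected. What Theorem~\ref{thm:symmetric} adds is the exact constant. Corollary~\ref{cor:geometric}~(ii) shows that, without symmetry, the logarithmic bound already fails in the plane.
\end{remark}

\begin{remark}
In the opposite range $p\in(1,\infty)$, $q\in(-\infty,-1)$, the tight bound in \cite[Theorem~1.6~(iv)]{BG} is the norm of a $2\times2$ matrix, and it is shown there to equal $\frac{R+1}2$ if $(p-1)(-q-1)\le1$. After normalization, this bound is $\frac{R+1}2$ times the norm of the two-point noise operator with correlation $\theta=\frac{R-1}{R+1}$, acting from $L^{p/(p-1)}$ to $L^{-q}$ for the uniform probability measure. By the two-point inequality of Bonami and Beckner \cite{Bo,Be}, that operator has norm $1$ from $L^u$ to $L^v$, where $u,v\in(1,\infty)$, if and only if $\theta^2(v-1)\le u-1$. Consequently, the tight bound equals $\frac{R+1}2$ precisely when
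\[
(p-1)(-q-1)(R-1)^2\le(R+1)^2.
\]
Outside this region, we have no simpler expression than the one in \cite{BG}.
\end{remark}

\end{document}
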